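\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Real}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\grad}{\nabla}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Rem}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp Critical Mass for Inhomogeneous Patlak-Keller-Segel Models and Universal Bounds for Critical Aggregation Equations in $\Real^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian and Rodr\'iguez proved small mass global existence for critical Patlak-Keller-Segel models in which the chemo-attractant has a variable diffusivity $a(x)$ and decay rate $\gamma(x)$. We find the sharp critical mass in every dimension $d\ge2$, for every nonconstant $a\in C^1$ and every $\gamma\in L^\infty$ in their class. Below it, all solutions obey a bound that depends on the data only through the mass. Above it, there are solutions which blow up in finite time. Sharpness was previously known for $d\geq 3$, $\gamma\equiv0$ and radial $a$ increasing near its minimum; we use no symmetry or monotonicity. We also prove uniform boundedness below the critical mass for aggregation equations with logarithmic kernels, without assuming that the kernel is bounded below or that the diffusion is degenerate.
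\end{abstract}

\section{Introduction}
This paper concerns the threshold between boundedness and blow-up for two families of $L^1$-critical aggregation-diffusion equations. The first is the variable-coefficient Patlak-Keller-Segel (PKS) model
\begin{equation}\label{PKS}
\left\{\begin{array}{l}
u_t+\grad\cdot(u\grad c)=\Delta A(u),\\
-\grad\cdot(a(x)\grad c)+\gamma(x)c=u,
\end{array}\right.
\end{equation}
for a cell density $u\geq0$ and a chemical concentration $c$. The critical diffusion is $A(u)=u^m$ with $m=2-2/d$. For $a\equiv1$ and $\gamma\equiv0$ there is a sharp critical mass $M_\star$ \cite{BDP,BCL}. Bedrossian and Rodr\'iguez \cite{BR} developed the local theory of \eqref{PKS} and proved global boundedness for small mass \cite[Theorem 4(ii)]{BR}. Bedrossian and Kim \cite{BK} extended this, for $d\ge3$ and smooth coefficients, to all masses below $M_\star(\inf a)^{d/2}$. They obtained blow-up above this value when $\gamma\equiv0$ and $a$ is radial, minimal at the origin and non-decreasing near it. Their proof compares radial mass distributions, because the virial identity contains error terms with no evident bound near blow-up. They leave the case $d=2$ open. We know of no later work that removes these restrictions, and doing so is our main purpose.

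The second family consists of the convolution-type equations
\begin{equation}\label{ADD}
u_t+\grad\cdot(u\grad c)=\Delta A(u),\qquad \grad c=\grad\K\ast u,
\end{equation}
where $\K$ has a logarithmic singularity. Here \cite[Theorem 5(i)]{BR} gives global existence below the critical mass. It gives boundedness only if $\K$ is bounded below and $\int_0^1A'(z)z^{-1}dz<\infty$, and the authors expect that these two hypotheses are unnecessary. We remove them, assuming that the asymptotics of $\K$ hold at the level of $\grad\K$ (see Remark \ref{rmk:log}). For the classical constant-coefficient system, smoothing estimates of the kind we prove can be found in \cite{BM,BZ,EFS}; see also \cite{LM}.

When $A(u)=u^m$, the system \eqref{PKS} dissipates the \emph{free energy}
\[
\F(u)=S(u)-\tfrac12W,\qquad W=\int uc,\qquad
S(u)=\begin{cases}\int u\log u&d=2,\\ \frac1{m-1}\int u^m&d\ge3.\end{cases}
\]
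We write
\[
J=\grad A(u)-u\grad c,\qquad N=\int|J|,\qquad D=\int\frac{|J|^2}{u},
\]
so that $N^2\le MD$ for a density of mass $M$. Our blow-up proof rests on two inequalities at fixed time. Local dilations give $-\F\lesssim(1+N+W)^\theta$ with $\theta<1$, where $W$ accounts for the error terms just mentioned. Translations give $W\lesssim1+N$ whenever the density concentrates only near a point at which $\grad a\ne0$: a concentrated aggregate must slide down the slope of $a$. So we place the data \emph{near} the infimum of $a$, but at a noncritical point. The two inequalities then force blow-up before the aggregate can leave.

Several ingredients come from earlier work. Proving blow-up by bounding $-\F$ by a sublinear power of the dissipation is Winkler's idea \cite{Winkler}, developed for radial solutions of the fully parabolic system; see \cite{MLL} for a recent radial refinement. The translation identity is of Kazdan-Warner type \cite{KW}, and our bound on the length of a trajectory is the usual \L ojasiewicz argument \cite{Simon}. Local moments, symmetrization and $\epsilon$-regularity for PKS appear in \cite{Nagai,SS,Sugiyama,BZ}. Universal bounds by rescaling near a maximum are classical, see \cite{PQS}.

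\subsubsection*{Notation and Conventions}
Throughout, $d\ge2$, $m=2-2/d$, $\norm{\cdot}_p$ is the norm of $L^p(\Real^d)$, and $\ell(x)=1+\log_+(1/|x|)$. Initial data belong to
\[
\X=\{u\in L^\infty(\Real^d):u\ge0,\ (1+|x|^2)u\in L^1\},
\]
and $M$ denotes the mass. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $M$ and on the equation. For measures of equal mass, $\dist(\nu,\nu')$ is the supremum of $\int\phi\,d(\nu-\nu')$ over $1$-Lipschitz functions $\phi$.

\subsection{Definitions and Assumptions}
We use the coefficient class of \cite{BR}.

\begin{definition}[Admissible Coefficients]
The pair $(a,\gamma)$ is \emph{admissible} if $a\in C^1(\Real^d)$, $\inf a>0$, $a+|\grad a|\in L^\infty$ and $0\le\gamma\in L^\infty$. If $d=2$ we also require $\operatorname{ess\,inf}\gamma>0$.
\end{definition}

The coefficients in \eqref{PKS} are always admissible, and $c$ is the solution that vanishes at infinity.

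\begin{definition}[Critical Mass]
Let $M_\star=8\pi$ if $d=2$. If $d\ge3$, let $C_\star$ be the best constant in
\begin{equation}\label{HLS}
\int f(-\Delta)^{-1}f\le C_\star\norm f_1^{2/d}\norm f_m^m,\qquad f\geq0,
\end{equation}
and let $M_\star=\big(2/((m-1)C_\star)\big)^{d/2}$. In both cases $M_c=M_\star(\inf a)^{d/2}$.
\end{definition}

\begin{definition}[Logarithmic Problem]\label{def:log}
Let $A\in C^1([0,\infty))$ satisfy $A(0)=0$, $A'>0$ on $(0,\infty)$, $\sup A'<\infty$ and $\liminf_{z\to\infty}A'(z)>0$. A \emph{logarithmic problem} is one of the following.
\begin{itemize}
\item[(a)] The system \eqref{PKS} with $d=2$. We set $\kappa(x,y)=1/\big(\pi(a(x)+a(y))\big)$.
\item[(b)] The equation \eqref{ADD} with $d\ge2$, where $\K(x)=k(|x|)$ is admissible in the sense of \cite{BR} and $r|k'(r)|$ is bounded. We set $\kappa(x,y)=|x-y|\,|k'(|x-y|)|$.
\end{itemize}
In both cases
\[
\alpha=\liminf_{z\to\infty}\frac{A(z)}z,\qquad \bar\kappa=\lim_{r\to0}\ \sup_{0<|x-y|<r}\kappa(x,y).
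\]
\end{definition}

Admissibility in (b) means that $\K\in W^{1,1}_{loc}\cap C^3(\Real^d\setminus\{0\})$, $k$ is non-increasing, $k''$ and $k'/r$ are monotone near $0$, and $|D^3\K|\lesssim|x|^{-d-1}$. We take the following facts from \cite[Theorems 1--3]{BR}; see also \cite[Theorem 1]{BK}.

\begin{proposition}[Local Theory]\label{prop:local}
Consider a logarithmic problem, or \eqref{PKS} with $A(u)=u^m$. Each $u_0\in\X$ generates a mass-preserving weak solution of $u_t=\grad\cdot J$ on a maximal interval $[0,T_\star)$. For $T<T_\star$ it is bounded on $[0,T]\times\Real^d$ and continuous in $L^1((1+|x|^2)dx)$, and $\grad A(u)$ and $u\grad c$ lie in $L^2((0,T)\times\Real^d)$. If $T_\star<\infty$ then $u$ is unbounded. The solution is unique if $d\ge3$. For \eqref{PKS} with $A(u)=u^m$,
\begin{equation}\label{EDI}
\F(u(t))+\int_0^tD\,ds\le\F(u_0),\qquad t<T_\star.
\end{equation}
\end{proposition}

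\subsection{Statement of Results}

\begin{theorem}[Sharp Critical Mass]\label{thm:main}
Let $d\ge2$ and consider \eqref{PKS} with $A(u)=u^m$.
\begin{itemize}
\item[(i)] If $u_0\in\X$ has mass $M<M_c$, then $T_\star=\infty$, $u\in L^\infty((0,\infty)\times\Real^d)$, and
\[
\norm{u(t)}_\infty\le C(M,d,a,\gamma)\,(1+t^{-1}),\qquad t>0.
\]
\item[(ii)] For every $M>M_c$ there is $u_0\in\X$ of mass $M$ with $T_\star<\infty$. In the special case that $d\ge3$ and $a$ is constant, we assume here that $\gamma$ is Lipschitz on some ball.
\end{itemize}
\end{theorem}

\begin{remark}
The theorem covers all the coefficients of \cite{BK}, and all those of \cite{BR} apart from the exception in (ii). The infimum of $a$ need not be attained. We do not treat $M=M_c$.
\end{remark}

Part (ii) comes from the following criterion, which is stable under perturbation and allows an arbitrary background density. Set
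\[
\theta=\frac12\quad(d=2),\qquad\theta=\frac{d-2}{d-1}\quad(d\ge3).
\]

\begin{theorem}[Blow-Up Near a Noncritical Point]\label{thm:blowup}
Consider \eqref{PKS} with $A(u)=u^m$, and suppose that $\grad a(x_0)\ne0$. Let $v\in\X$, $\mu>0$ and $\nu=v\,dx+\mu\delta_{x_0}$. There are $\delta,E_\star,C>0$ such that, for every $u_0\in\X$ with the same mass as $\nu$,
\begin{equation}\label{crit}
\dist(u_0,\nu)\le\delta\ \text{ and }\ \F(u_0)\le-E_\star
\quad\Longrightarrow\quad T_\star\le C|\F(u_0)|^{1-2/\theta}.
\end{equation}
Such data exist whenever $\mu>M_\star a(x_0)^{d/2}$. If $d\ge3$, the hypothesis $\grad a(x_0)\neq0$ may be replaced by
\begin{itemize}
\item[{\bf (C)}] on a ball around $x_0$, $a$ is constant and $\gamma$ is Lipschitz, and either $\gamma\equiv0$ or $\inf\gamma>0$ on that ball.
\end{itemize}
\end{theorem}

\begin{theorem}[Universal Bounds for Logarithmic Problems]\label{thm:log}
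Consider a logarithmic problem, and let $u_0\in\X$ have mass $M$ with $\bar\kappa M<2d\alpha$. Then $T_\star=\infty$, $u\in L^\infty((0,\infty)\times\Real^d)$, and
\[
\norm{u(t)}_\infty\lesssim1+t^{-d/2},\qquad t>0.
\]
In case (b), if $A(u)=u$ and $M\sup_{r>0}r|k'(r)|<2d$, then $\norm{u(t)}_\infty\lesssim t^{-d/2}$.
\end{theorem}

\begin{remark}\label{rmk:log}
If $r|k'(r)|$ converges as $r\to0$ and $A(z)/z$ converges as $z\to\infty$, then $2d\alpha/\bar\kappa$ is the critical mass of \cite[Proposition 1]{BR}. In that case Theorem \ref{thm:log} confirms the boundedness expected there. If these quantities oscillate, our threshold can be smaller than theirs, and we do not settle boundedness for the masses in between. The bounds on $A'$ and $r|k'(r)|$ in Definition \ref{def:log} are also used in the second moment estimate of \cite{BR}.
\end{remark}

Since the constants depend on the data only through $M$, the existence theory of \cite{BR} extends to measures, with no moment condition.

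\begin{corollary}[Measure Data]\label{cor:measure}
Let $M$ be as in Theorem \ref{thm:main}(i) or Theorem \ref{thm:log}. Every non-negative measure of mass $M$ is the narrow limit, as $t\to0$, of a distributional solution on $(0,\infty)\times\Real^d$ which has mass $M$ and satisfies the corresponding bound on $\norm{u(t)}_\infty$.
\end{corollary}

\section{Free Energy and Dissipation Estimates}
Except in Lemma \ref{lem:virial}, time is fixed in this section, and $u\in\X$ has mass $M$, $\grad A(u)\in L^2$ and $N<\infty$. The Green's function $G$ of \eqref{PKS} is estimated in Lemma \ref{lem:green} in the Appendix.

\subsection{Localized Pohozaev Identities}
Here we consider \eqref{PKS} with $A(u)=u^m$. The equation for $c$ gives
\begin{equation}\label{var}
W=\int\big(a|\grad c|^2+\gamma c^2\big)=\sup_{\phi\in C_c^\infty}\int\big(2u\phi-a|\grad\phi|^2-\gamma\phi^2\big).
\end{equation}
Let $\chi$ be a function and $\xi$ a vector field, both Lipschitz and compactly supported. Since $c\in W^{2,p}_{loc}$ for all $p<\infty$, we may test the equation for $c$ with $\chi c$ and with $\xi\cdot\grad c$. This yields
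\begin{align}
\int\chi uc&=\int\chi\big(a|\grad c|^2+\gamma c^2\big)+\int ac\,\grad c\cdot\grad\chi,\label{locen}\\
-\int J\cdot\xi&=\int u^m\,\grad\cdot\xi+\int a\Big(\partial_i\xi_j\,\partial_ic\,\partial_jc-\frac12|\grad c|^2\,\grad\cdot\xi\Big)
-\frac12\int(\xi\cdot\grad a)|\grad c|^2+\int\gamma c\,\xi\cdot\grad c.\label{poho}
\end{align}
We will cut off these identities in regions of small local mass, where the next lemma applies. For $0<\rho\le1$ put
\[
\Gamma(\rho)=\begin{cases}1+\log(1/\rho)&d=2,\\ \rho^{2-d}&d\ge3,\end{cases}
\qquad Y(\rho)=\rho N+\rho^{d-2}\Gamma(\rho)^2.
\]

\begin{lemma}[$\epsilon$-Regularity]\label{lem:eps}
There is $\epsilon_0=\epsilon_0(d,a,\gamma)>0$ such that, for $0<\rho\le1$, the set $\Omega_\rho=\{z:\int_{B_{2\rho}(z)}u\le\epsilon_0\}$ satisfies
\[
\int_{\Omega_\rho}(u^m+uc)\lesssim Y(\rho),\qquad
\int_{\Omega_\rho\cap B_{L\rho}(x)}\big(|\grad c|^2+\rho^{-2}c^2\big)\lesssim_LY(\rho)
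\]
for all $x\in\Real^d$ and $L\ge1$.
\end{lemma}

\begin{proof}
\textit{Step 1 (local $L^2$ bound):} Fix $z\in\Omega_\rho$, and let $\mu_z$ and $N_z$ be the integrals of $u$ and $|J|$ over $B_{2\rho}(z)$. Set
\[
\chi=\min\{1,(2-|x-z|/\rho)_+\},\qquad X=\norm{\chi^du}_2^m<\infty,\qquad p=\frac{2d}{d+1}.
\]
By H\"older's and Young's inequalities, for every $\eta>0$,
\begin{equation}\label{holder}
\norm{\chi^{d-1}u}_p^2\le\mu_z^{2/d}X,\qquad
\int_{B_{2\rho}(z)}\chi^{2d-4}u^m\le\mu_z^{2/d}X^{\frac{d-2}{d-1}}\le\eta\rho X+C_\eta\rho^{2-d}\mu_z.
\end{equation}
We have $X=\norm{\chi^{2d-2}u^m}_{d/(d-1)}$ and $\grad u^m=J+u\grad c$. The $W^{1,1}$ Sobolev inequality therefore gives
\[
X\lesssim N_z+\int\chi^{2d-2}u|\grad c|+\rho^{-1}\int_{B_{2\rho}(z)}\chi^{2d-4}u^m.
\]
For the middle term we use \eqref{G2}, the bound $\chi(x)^{d-1}\lesssim\chi(y)^{d-1}+(|x-y|/\rho)^{d-1}$, and the Hardy-Littlewood-Sobolev (HLS) inequality:
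\[
\int\chi^{2d-2}u|\grad c|\lesssim\iint\frac{(\chi^{d-1}u)(x)(\chi^{d-1}u)(y)}{|x-y|^{d-1}}+\rho^{1-d}M\mu_z
\lesssim\epsilon_0^{2/d}X+\rho^{1-d}M\mu_z.
\]
The constants multiplying $X$ do not depend on $M$. Taking $\eta$ and $\epsilon_0$ small, we conclude that
\begin{equation}\label{Xbound}
\rho X\lesssim\rho N_z+\rho^{2-d}\mu_z.
\end{equation}

\textit{Step 2 (summation):} Let $g=u\mathbf 1_{B_\rho(z)}$, $h=|x|^{1-d}\ast g$ and $B'=B_{\rho/2}(z)$. By \eqref{G1} and \eqref{G2},
\[
c\lesssim\rho h+\Gamma(\rho),\qquad|\grad c|\lesssim h+\rho^{1-d}\qquad\text{on }B'.
\]
By HLS and \eqref{holder}, $\int gh\lesssim X$ and $\int_{B'}h^2\lesssim\rho\norm h_{2d/(d-1)}^2\lesssim\rho X$. Together with \eqref{holder} and \eqref{Xbound}, this gives
\[
\int_{B'}(u^m+uc)\lesssim\rho N_z+\Gamma(\rho)\mu_z,\qquad
\int_{B'}\big(|\grad c|^2+\rho^{-2}c^2\big)\lesssim Y(\rho).
\]
Now sum over a maximal $\rho/2$-separated subset of $\Omega_\rho$. The balls $B'$ cover $\Omega_\rho$, the balls $B_{2\rho}(z)$ have bounded overlap, and at most $C(L)$ of them meet $B_{L\rho}(x)$. Since $\Gamma(\rho)\le\rho^{d-2}\Gamma(\rho)^2$, the lemma follows.
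\end{proof}

The following lemma is where the inhomogeneity helps.

\begin{lemma}[Translation Estimate]\label{lem:slide}
Suppose that $\mathbf e\cdot\grad a\ge\beta>0$ on $B_{2R}(x_0)$ for a unit vector $\mathbf e$, and that
\begin{equation}\label{conf}
\Real^d\setminus B_R(x_0)\subset\Omega_{\rho_0}
\end{equation}
for some $\rho_0\in(0,1]$. Then $W\lesssim_{\beta,R,\rho_0}1+N$.
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,(2-|x-x_0|/R)_+\}$. By Lemma \ref{lem:eps},
\begin{equation}\label{outer}
\int_{\Real^d\setminus B_R(x_0)}uc+\int_{B_{2R}(x_0)\setminus B_R(x_0)}\big(u^m+c^2+|\grad c|^2\big)\lesssim1+N.
\end{equation}
Take $\xi=\chi^2\mathbf e$ in \eqref{poho}. The terms containing derivatives of $\xi$ are bounded by \eqref{outer}, so
\[
\frac\beta2\norm{\chi\grad c}_2^2\le C(1+N)+\norm\gamma_\infty\norm{\chi c}_2\norm{\chi\grad c}_2.
\]
By \eqref{G1}, $\norm{\chi c}_1\lesssim1$. Nash's inequality and \eqref{outer} then give, for every $\eta>0$,
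\[
\norm{\chi c}_2\le\eta\norm{\grad(\chi c)}_2+C_\eta\le\eta\norm{\chi\grad c}_2+C_\eta(1+N)^{1/2}.
\]
For small $\eta$ we obtain $\norm{\chi\grad c}_2^2+\norm{\chi c}_2^2\lesssim1+N$. To finish, apply \eqref{locen} with $\chi^2$ and use \eqref{outer}.
\end{proof}

\begin{lemma}[Dilation Estimate, $d\ge3$]\label{lem:dil}
If $d\ge3$, then $|\F(u)|\lesssim(1+N+W)^\theta$. If in addition {\bf (C)} holds on $B_{2R}(x_0)$ and \eqref{conf} holds, then $-\F(u)\lesssim_{x_0,R,\rho_0}(1+N)^\theta$.
\end{lemma}

\begin{proof}
Let $0<\rho\le1$, and choose a maximal $4\rho$-separated set $\{x_j\}$ in $\Real^d\setminus\Omega_\rho$. It has at most $M/\epsilon_0$ points, and for $r=4\rho$ the balls $B_r(x_j)$ cover $\Real^d\setminus\Omega_\rho$. As long as two centers are less than $4r$ apart, delete one of them and replace $r$ by $5r$. This preserves the covering. The process ends with $4\rho\le r\lesssim\rho$ and with the balls $B_{2r}(x_j)$ disjoint. Put
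\[
\chi_j=\min\{1,(2-|x-x_j|/r)_+\},\qquad\chi=\sum_j\chi_j,\qquad\xi=\sum_j\chi_j\,(x-x_j).
\]
Then $|\xi|\le2r\chi$. On the balls $B_r(x_j)$ we have $\chi=1$ and $\grad\xi=\mathrm{Id}$. The rest of $\Real^d$ lies in $\Omega_\rho$, and there $|\grad\xi|+\rho|\grad\chi|\lesssim1$. By Lemma \ref{lem:eps}, with $Y=Y(\rho)=\rho N+\rho^{2-d}$, the identities \eqref{poho} and \eqref{locen} become
\begin{align*}
d\int u^m-\frac{d-2}2\int\chi a|\grad c|^2&=\frac12\int(\xi\cdot\grad a)|\grad c|^2-\int\gamma c\,\xi\cdot\grad c+O(Y),\\
\int\chi a|\grad c|^2&=W-\int\chi\gamma c^2+O(Y).
\end{align*}
Since $d=(d-2)/(m-1)$, they combine to
\begin{equation}\label{Fid}
(d-2)\F(u)=\frac12\int(\xi\cdot\grad a)|\grad c|^2-\int\gamma c\Big(\xi\cdot\grad c+\frac{d-2}2\chi c\Big)+O(Y).
\end{equation}
We have $\norm{\grad c}_2^2\lesssim W$ by \eqref{var}, and hence $\int\chi c^2\lesssim\rho^2\norm c_{2d/(d-2)}^2\lesssim\rho^2W$. Thus $|\F(u)|\lesssim\rho(N+W)+\rho^{2-d}$. The choice $\rho=(1+N+W)^{-1/(d-1)}$ proves the first claim.

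For the second claim, take $\rho_1\le\rho_0$ so small that $\rho\le\rho_1$ implies $2r\le R$ and $r|\grad\gamma|\le\gamma$ on $B_{2R}(x_0)$. For such $\rho$, the centers lie in $B_R(x_0)$ by \eqref{conf}, so $\xi\cdot\grad a=0$. Integrating by parts in \eqref{Fid},
\[
(d-2)\F(u)=\int\Big(\gamma\chi+\frac12\xi\cdot\grad\gamma\Big)c^2+O(Y)\ge-CY.
\]
Now take $\rho=\rho_1(1+N)^{-1/(d-1)}$.
\end{proof}

\subsection{Local Virial Estimates for Logarithmic Problems}
In any logarithmic problem we can write
\begin{equation}\label{drift}
\grad c(x)=\int\Big(-\kappa(x,y)\frac{x-y}{|x-y|^2}+\Rem(x,y)\Big)u(y)\,dy,\qquad|\Rem(x,y)|\lesssim\ell(x-y).
\end{equation}
In case (a) this is \eqref{G3}, and in case (b) it holds with $\Rem=0$. Let $Z=\iint|\Rem(x,y)|u(x)u(y)$. Since $\kappa$ is symmetric, for smooth $\zeta$ with bounded derivatives we have
\begin{equation}\label{sym}
-\int J\cdot\grad\zeta=\int A(u)\Delta\zeta-\frac12\iint\kappa H_\zeta\,u(x)u(y)+O\big(\norm{\grad\zeta}_\infty Z\big),
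\end{equation}
where $H_\zeta=(\grad\zeta(x)-\grad\zeta(y))\cdot(x-y)/|x-y|^2$.

Fix a center $z$ and write $B_R=B_R(z)$. With $w(x)=|x|^2(1+|x|^2)^{-3/2}$, define
\[
\mu(R)=\int_{B_R}u,\qquad\tau(R)=\int w\Big(\frac{x-z}R\Big)u,\qquad
V(R)=d\int_{B_R}A(u)-\frac12\iint_{B_R\times B_R}\kappa\,u(x)u(y).
\]
By Fubini's theorem $\int_0^\infty\tau(R)\,dR/R=M$. Therefore
\begin{equation}\label{pigeon}
\text{for all }r,L>0\text{ there is }R\in[r,e^Lr]\text{ with }\tau(R)\le M/L.
\end{equation}
Fix $0\le q\in C_c^\infty(\{|x|<2\})$ with $q=|x|^2/2$ for $|x|\le1$, and let $q_R(x)=R^2q((x-z)/R)$. Then $H_{q_R}=1$ on $B_R\times B_R$, and $|H_{q_R}|\lesssim R/\max(|x-z|,|y-z|)$ elsewhere. Also $A(u)\lesssim u$, and $w\gtrsim1/|x|$ for $|x|\ge1$. So \eqref{sym} gives
\begin{equation}\label{locvir}
-\int J\cdot\grad q_R=V(R)+O\big(\tau(R)+RZ\big).
\end{equation}

\begin{lemma}[Dilation Estimate, $d=2$]\label{lem:dil2}
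For \eqref{PKS} with $d=2$ and $A(u)=u$,
\[
-\F(u)\le C(1+N+W)^{1/2}+\int|x|u.
\]
\end{lemma}

\begin{proof}
Let $P=4+N+W$ and $r=P^{-2}e^{-\sqrt P}$.

\textit{Step 1 (local masses are almost subcritical):} Since $G\ge0$, \eqref{G4} implies $\ell(x-y)\lesssim1+G(x,y)$. Hence $Z\lesssim1+W$. On $B_R\times B_R$ we have $\kappa=1/(2\pi a(z))+O(R)$. The left side of \eqref{locvir} is $O(RN)$, so
\[
\mu(R)\,\big|\mu(R)-8\pi a(z)\big|\lesssim\tau(R)+RP.
\]
By \eqref{pigeon}, the right side is $O(P^{-1/2})$ for some $R\in[r,P^{-2}]$. Consequently
\begin{equation}\label{locmass}
\int_{B_r(z)}u\le8\pi a(z)(1+\sigma)\quad\text{for all }z,\qquad\text{where }\sigma=CP^{-1/2}.
\end{equation}

\textit{Step 2 (localized logarithmic HLS):} Tile the plane by squares $Q$ of side $r/2$, and shift the tiling uniformly at random. Two points $x,y$ fall in different squares with probability $O(\min(1,|x-y|/r))$. By \eqref{G1},
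\[
G(x,y)\min(1,|x-y|/r)\lesssim1+\log(1/r)\lesssim\sqrt P.
\]
So for some shift,
\[
W\le\sum_Q\iint_{Q\times Q}G\,u(x)u(y)+C\sqrt P.
\]
Let $a_Q=\min_{\overline Q}a$ and $\mu_Q=\int_Qu$. Applying \eqref{locmass} at a point where $a_Q$ is attained gives $\mu_Q\le8\pi a_Q(1+\sigma)$. The logarithmic HLS inequality \cite{CL} states that, for $f\ge0$ of mass $\mu$ on $\Real^2$,
\[
-\iint f(x)f(y)\log|x-y|\le\frac\mu2\int f\log f+\frac{\mu^2}2(1+\log\pi-\log\mu).
\]
Take $f=u\mathbf 1_Q$ and use \eqref{G4}:
\[
\frac12\iint_{Q\times Q}G\,u(x)u(y)\le\frac{\mu_Q}{8\pi a_Q}\int_Qu\log_+u+C\mu_Q\le(1+\sigma)\int_Qu\log_+u+C\mu_Q.
\]
Summing over $Q$, we find $W/2\le(1+\sigma)\int u\log_+u+C\sqrt P$. Hence
\[
\int u\log_+u-\frac W2\ge-\frac{\sigma W}2-C\sqrt P\ge-C\sqrt P.
\]
The elementary bound $u\log_+(1/u)\le|x|u+e^{-|x|}$ completes the proof.
\end{proof}

We also need a time-dependent form of \eqref{locvir}. Its constants do not depend on $\eta$, $R$ or $z$.

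\begin{lemma}[Local Virial Estimate]\label{lem:virial}
Let $u(t)$ solve a logarithmic problem, and let $0<\eta\le1$. Let $I\subset[0,T_\star)$ be a closed interval of length $\sqrt\eta R^2$, with $t'$ one of its endpoints. Suppose that $\tau(R,t')\le\eta$ and that $RZ\le\eta$ on $I$. Then $\mu(R,t)=\mu(R,t')+O(\sqrt\eta)$ on $I$. Moreover, the mean of $V(R,t)$ over $I$ is at most $C\sqrt\eta$ if $t'=\max I$, and at least $-C\sqrt\eta$ if $t'=\min I$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\{|x|<2\})$ equal $1$ for $|x|\le1$. Let $\zeta$ be $w((x-z)/R)$ or $\psi((x-z)/R)$. By \eqref{sym}, $|\frac d{dt}\int\zeta u|\lesssim R^{-2}$ on $I$, so $\int\zeta u$ varies by $O(\sqrt\eta)$. The first choice gives $\tau(R,t)\lesssim\sqrt\eta$ on $I$. The second gives the claim about $\mu$, because $|\psi-\mathbf 1_{\{|x|<1\}}|\lesssim w$.

The local moment $\mathcal M(t)=\int q_Ru$ is non-negative, and $\mathcal M(t')\lesssim\eta R^2$ because $q\lesssim w$. By \eqref{locvir}, $\mathcal M'=V+O(\sqrt\eta)$ on $I$. Integrate over $I$ and divide by its length.
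\end{proof}

\section{Finite Time Blow-Up}

\begin{proof}(\textbf{Theorem \ref{thm:blowup}})
\textit{Step 1 (an inequality near $\nu$):} Choose $R$ so that either $\mathbf e\cdot\grad a\ge\beta>0$ on $B_{2R}(x_0)$ for some $\mathbf e$ and $\beta$, or {\bf (C)} holds on that ball. Choose $\rho_0\le\min(1,R/3)$ so that $\int_{B_{3\rho_0}(z)}v\le\epsilon_0/2$ for all $z$, and set $\delta=\rho_0\epsilon_0/4$.

Suppose that $\dist(u,\nu)\le2\delta$. For $|z-x_0|\ge R$, the function $\min\{1,(3-|x-z|/\rho_0)_+\}$ vanishes at $x_0$. Testing with it gives $\int_{B_{2\rho_0}(z)}u\le\epsilon_0/2+2\delta/\rho_0=\epsilon_0$, which is \eqref{conf}. Also $\int|x|u\le\int|x|\,d\nu+2\delta$. Lemmas \ref{lem:slide}, \ref{lem:dil} and \ref{lem:dil2} now give $-\F(u)\le C_1(1+N)^\theta$. In particular,
\begin{equation}\label{loj}
\dist(u,\nu)\le2\delta\ \text{ and }\ \F(u)\le-2C_1\quad\Longrightarrow\quad N\gtrsim|\F(u)|^{1/\theta}.
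\end{equation}
From here on, constants in this proof may depend on $\nu$.

\textit{Step 2 (blow-up before escape):} Let $u_0$ satisfy the hypotheses of \eqref{crit} with $E_\star\ge2C_1$. Let $T$ be the supremum of those $t<T_\star$ for which $\dist(u(s),\nu)\le2\delta$ on $[0,t]$. Define
\[
E(t)=-\F(u_0)+\int_0^tD\,ds.
\]
By \eqref{EDI}, $E_\star\le E(t)\le-\F(u(t))$. So \eqref{loj} applies at almost every $t<T$, and
\[
E'=D\ge N^2/M\gtrsim NE^{1/\theta}\gtrsim E^{2/\theta}.
\]
Since $\theta<1$, integration gives
\[
\int_0^TN\,dt\lesssim E(0)^{1-1/\theta},\qquad T\lesssim E(0)^{1-2/\theta}.
\]
The equation $u_t=\grad\cdot J$ implies $\dist(u(t),u_0)\le\int_0^tN\,ds$. If $E_\star$ is large, it follows that $\dist(u(t),\nu)\le3\delta/2$ on $[0,T)$. By continuity $T=T_\star$, and \eqref{crit} is proved.

\textit{Step 3 (initial data):} Let $\mu>M_\star a(x_0)^{d/2}$. For $0\le f\in C_c^\infty$ of mass $\mu$, take
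\[
u_0=v+f_\lambda,\qquad f_\lambda(x)=\lambda^{-d}f((x-x_0)/\lambda).
\]
Then $\dist(u_0,\nu)\to0$ as $\lambda\to0$, so it suffices to arrange that $\F(u_0)\to-\infty$.

If $d=2$, any $f$ will do. Indeed $S(u_0)\le2\mu\log(1/\lambda)+O(1)$, while $G\ge0$ and \eqref{G4} give
\[
W\ge\iint Gf_\lambda(x)f_\lambda(y)\ge\frac{\mu^2}{2\pi a(x_0)}\log(1/\lambda)-O(1).
\]
As $\mu>8\pi a(x_0)$, the claim follows.

If $d\ge3$, the sharpness of \eqref{HLS} lets us choose $f$ with $S(f)<\frac1{2a(x_0)}\int f(-\Delta)^{-1}f$. Hence there is $\phi\in C_c^\infty$ with
\[
b:=\int f\phi-\frac{a(x_0)}2\int|\grad\phi|^2>S(f).
\]
Using $\lambda^{2-d}\phi((x-x_0)/\lambda)$ in \eqref{var} gives $W/2\ge\lambda^{2-d}(b-o(1))$. On the other hand, $S(u_0)\le\lambda^{2-d}(S(f)+o(1))$. Again $\F(u_0)\to-\infty$.
\end{proof}

\begin{proof}(\textbf{Theorem \ref{thm:main}(ii)})
Since $M>M_c$, the open set $\mathcal O=\{x:M_\star a(x)^{d/2}<M\}$ is nonempty. Suppose that $\grad a$ vanishes on $\mathcal O$, and pick $x_1\in\mathcal O$. Then $\{a=a(x_1)\}$ is open and closed, so $a$ is constant. For nonconstant $a$ we can therefore apply Theorem \ref{thm:blowup} at a point of $\mathcal O$, with $v=0$ and $\mu=M$.

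If $a$ is constant and $d\ge3$, then {\bf (C)} holds at some point of the ball on which $\gamma$ is Lipschitz, and Theorem \ref{thm:blowup} applies again.

If $a$ is constant and $d=2$, we use the classical local moment argument \cite{Nagai}. In this case $Z\lesssim1$ by Lemma \ref{lem:green}. Given $\eta$, fix $R$ so small that $RZ\le\eta$ at all times. Then take $u_0$ supported so close to $z$ that $\tau(R,0)\le\eta$ and $\mu(R,0)=M$. If $T_\star>\sqrt\eta R^2$, Lemma \ref{lem:virial} gives $2M-M^2/(4\pi a)\ge-C\sqrt\eta$. This is false for small $\eta$, because $M>8\pi a$.
\end{proof}

\section{Universal Bounds Below the Critical Mass}

\begin{proof}(\textbf{Theorem \ref{thm:log} and Theorem \ref{thm:main}(i)})
For \eqref{PKS} with $d=2$ and $A(u)=u$ we have $\alpha=1$ and $\bar\kappa=1/(2\pi\inf a)$. So this case of Theorem \ref{thm:main}(i) is contained in Theorem \ref{thm:log}. We treat the remaining cases together, setting $p=2$ for logarithmic problems and $p=d$ for \eqref{PKS} with $d\ge3$ and $A(u)=u^m$. For $T<T_\star$ let
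\[
H=\sup_{0<t\le T}\min(t,1)^{d/p}\norm{u(t)}_\infty<\infty.
\]
It suffices to show that $H\lesssim1$. Proposition \ref{prop:local} then gives $T_\star=\infty$, and also boundedness near $t=0$. We assume that $H$ is large and derive a contradiction.

\textit{Step 1 (reduction to small local mass):} Choose $t_0\le T$ such that $K=\norm{u(t_0)}_\infty$ and $t_1=\min(t_0,1)$ satisfy $t_1^{d/p}K\ge H/2$. Let $\lambda=K^{-1/d}$ and $I_0=[t_0-t_1/2,t_0]$. Then
\begin{equation}\label{scales}
\lambda^p\le(2/H)^{p/d}\,t_1,\qquad\norm{u(t)}_\infty\le2^{1+d/p}K\quad\text{on }I_0.
\end{equation}
In particular $\lambda$ is small. Splitting the integral for $\grad c$ at $|x-y|=\lambda$, and using \eqref{G2} or $|\grad\K|\lesssim|x|^{-1}$, we get $\norm{\grad c}_\infty\lesssim\lambda^{1-p}$ on $I_0$.

For any $z$, the function $U(s,y)=K^{-1}u(t_0+\lambda^ps,z+\lambda y)$ solves
\[
U_s=\Delta\tilde A(U)-\grad\cdot(Ub),\qquad b=\lambda^{p-1}\grad c,\qquad-1<s\le0.
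\]
Here $\tilde A(U)=A(KU)/K$ for logarithmic problems and $\tilde A(U)=U^m$ otherwise. The hypotheses of Lemma \ref{lem:DG} hold with $\Lambda$ independent of $H$. Let $\epsilon_1$ be the constant of that lemma. We claim that, for large $H$,
\begin{equation}\label{small}
\int_{B_\lambda(z)}u(t)\le\epsilon_1/4\qquad\text{for all }z\in\Real^d\text{ and }t\in[t_0-\lambda^p,t_0].
\end{equation}
Since $K\lambda^d=1$, \eqref{small} and Chebyshev's inequality allow us to apply Lemma \ref{lem:DG} for every $z$. This gives $\norm{u(t_0)}_\infty\le K/2$, which is the desired contradiction.

\textit{Step 2 (proof of \eqref{small} for logarithmic problems):} Let $g=d\alpha-\bar\kappa M/2>0$ and fix $\eta\in(0,1)$. Given $z$ and $t$, use \eqref{pigeon} to find $R\in[\lambda,e^{M/\eta}\lambda]$ with $\tau(R,t)\le\eta$. By \eqref{drift} and \eqref{scales}, $Z\lesssim1+\log(1/\lambda)$ on $I_0$. Also $A(u)\ge(\alpha-\eta)u-C_\eta$. If $H$ is large in terms of $\eta$, then
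\[
I:=[t-\sqrt\eta R^2,t]\subset I_0,\qquad RZ\le\eta\ \text{ on }I,\qquad
\kappa\le\bar\kappa+\eta\ \text{ on }B_R\times B_R,\qquad C_\eta|B_R|\le\eta.
\]
The last two bounds give $V(R,s)\ge g\mu(R,s)-C\eta$ for $s\in I$. Lemma \ref{lem:virial} with $t'=t$ now yields $g\mu(R,t)\lesssim\sqrt\eta$. Since $R\ge\lambda$, a sufficiently small $\eta$ gives \eqref{small}.

\textit{Step 3 (proof of \eqref{small} for $d\ge3$ and $A(u)=u^m$):} By \eqref{var} and \eqref{HLS}, $W\le(\inf a)^{-1}C_\star M^{2/d}\norm u_m^m$. Hence
\[
\F(u)\ge\big(1-(M/M_c)^{2/d}\big)S(u)\gtrsim\norm u_m^m+W.
\]
Lemma \ref{lem:dil} gives $\F\lesssim(1+N+\F)^\theta$, and so $\F\lesssim(1+N)^\theta$. Thus $D\gtrsim\F^{2/\theta}$ whenever $\F$ exceeds a fixed constant.

By uniqueness, \eqref{EDI} holds from every starting time. So $\F(u(t))$ is non-increasing, and its derivative is at most $-C^{-1}\F^{2/\theta}$ at almost every time at which $\F$ exceeds that constant. Since $2/\theta-1=1/(m-1)$, we obtain
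\[
\norm{u(t)}_m^m\lesssim\F(u(t))\lesssim1+t^{1-m}.
\]
For $t\in I_0$, H\"older's inequality then gives
\[
\Big(\int_{B_\lambda(z)}u(t)\Big)^m\lesssim K^{1-m}\norm{u(t)}_m^m\lesssim(Kt_1)^{1-m}\lesssim H^{1-m},
\]
and \eqref{small} follows.

\textit{Step 4 (decay):} Under the additional hypotheses of Theorem \ref{thm:log}, repeat Steps 1 and 2 with $t$ in place of $\min(t,1)$, with $t_1=t_0$, and with $\sup\kappa$ in place of $\bar\kappa$. Now $\lambda$ need not be small. Its smallness is not needed, because $Z=0$, $C_\eta=0$, $\tilde A(U)=U$, and $\norm{\grad c}_\infty\lesssim K\lambda^{d-1}+M/\lambda\lesssim\lambda^{-1}$. Hence $t^{d/2}\norm{u(t)}_\infty\lesssim1$.
\end{proof}

\begin{proof}(\textbf{Corollary \ref{cor:measure}})
Approximate the measure narrowly by data $u_0^n\in\X$ of mass $M$. The universal bound gives $\norm{\grad c^n(t)}_\infty+\int A(u^n(t))\lesssim1+t^{-\beta}$ for some $\beta<1$. Therefore
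\[
\Big|\frac d{dt}\int\zeta u^n\Big|\lesssim(1+t^{-\beta})\big(\norm{\grad\zeta}_\infty+\norm{\Delta\zeta}_\infty\big).
\]
On bounded time intervals this gives tightness, and equicontinuity up to $t=0$. Along a subsequence, $u^n(t)$ converges narrowly to a narrowly continuous curve $u(t)$ with the prescribed initial value.

For $t>0$ the convergence is also weak in $L^1$ and weak-$*$ in $L^\infty$. So $\grad c^n\to\grad c$ pointwise, boundedly away from $t=0$, and $u^n\grad c^n\rightharpoonup u\grad c$. Testing the equation with $A(u^n)$ bounds $A(u^n)$ in $L^2(s,T;H^1_{loc})$ for $0<s<T$, while $u^n\to u$ strongly in $L^2(s,T;H^{-1}_{loc})$. Since $A$ is increasing, Minty's argument identifies the weak limit of $A(u^n)$ as $A(u)$.
\end{proof}

\section{Appendix: Elliptic Estimates}

\begin{lemma}[Green's Function]\label{lem:green}
For admissible coefficients, $c(x)=\int G(x,y)u(y)\,dy$ with $G$ symmetric and non-negative, and
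\begin{gather}
G(x,y)\lesssim|x-y|^{2-d}\quad(d\ge3),\qquad G(x,y)\lesssim\ell(x-y)\quad(d=2),\label{G1}\\
|\grad_xG(x,y)|\lesssim1+|x-y|^{1-d}.\label{G2}
\end{gather}
If $d=2$, then with $\kappa$ as in Definition \ref{def:log}(a),
\begin{gather}
\grad_xG(x,y)=-\kappa(x,y)\frac{x-y}{|x-y|^2}+\Rem(x,y),\qquad|\Rem(x,y)|\lesssim\ell(x-y),\label{G3}\\
G(x,y)=\frac1{2\pi a(y)}\log\frac1{|x-y|}+O(1)\qquad\text{for }|x-y|\le1.\label{G4}
\end{gather}
If moreover $a$ is constant, then $\Rem$ is bounded.
\end{lemma}

\begin{proof}
Let $\gamma_0=\operatorname{ess\,inf}\gamma$. By comparison and Aronson's Gaussian bound \cite{Aronson}, the heat kernel of $-\grad\cdot(a\grad)+\gamma$ is at most $Ce^{-\gamma_0t}t^{-d/2}e^{-|x-y|^2/(Ct)}$. Its integral in time is $G$, and \eqref{G1} follows.

The function $g=G(\cdot,y)$ solves the homogeneous equation away from $y$. Apply the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p>d$, scaled to the radius $r=\min(1,|x-y|)/2$. It gives $|\grad g(x)|\lesssim r^{-1}\sup_{B_r(x)}g$. This proves \eqref{G2} if $d\ge3$ or $|x-y|\ge1$.

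Now let $d=2$. The same estimate gives $|\grad g|\lesssim|x-y|^{-3/2}$ on $B_2(y)$. Using test functions of the form $\phi/a$, we find
\[
-\Delta g=\frac{\delta_y}{a(y)}+f,\qquad f=\frac{\grad a\cdot\grad g-\gamma g}a.
\]
So on $B_2(y)$ we have $g=-(2\pi a(y))^{-1}\log|x-y|+g_1+g_2$, where $g_1$ is the Newtonian potential of $f\mathbf 1_{B_2(y)}$ and $g_2$ is harmonic. From $|f|\lesssim|x-y|^{-3/2}$ we get $|g_1|\lesssim1$ and $|\grad g_1|\lesssim|x-y|^{-1/2}$. Then $g_2$ is bounded in $L^1(B_2(y))$, and hence in $C^1(B_1(y))$. This proves \eqref{G4} and \eqref{G2}.

By \eqref{G2} we now have $|f|\lesssim|x-y|^{-1}$, which improves the bound on $\grad g_1$ to $|\grad g_1|\lesssim\ell(x-y)$. Since $\kappa(x,y)=(2\pi a(y))^{-1}+O(|x-y|)$, \eqref{G3} follows for $|x-y|\le1$. For $|x-y|\ge1$ it follows from \eqref{G2}. If $a$ is constant, then $|f|\lesssim\ell(x-y)$, so $\grad g_1$ is bounded.
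\end{proof}

\section{Appendix: De Giorgi Iteration}
The following lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:DG}
Let $\mathcal C=(-1,0]\times B_1$ and $\Lambda\geq1$. Let $U\in C([-1,0];L^1(B_1))$ be a weak solution of $U_s=\Delta\tilde A(U)-\grad\cdot(Ub)$ in $\mathcal C$, with $\grad\tilde A(U)\in L^2$, $0\le U\le\Lambda$ and $|b|\le\Lambda$. Suppose that $\tilde A\in C^1$ is increasing and that $\Lambda^{-1}\le\tilde A'\le\Lambda$ on $[1/4,\sup U]$. There is $\epsilon_1=\epsilon_1(d,\Lambda)>0$ such that $|\{U>1/4\}\cap\mathcal C|\le\epsilon_1$ implies $U(0,\cdot)\le1/2$ a.e.\ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Set
\[
k_j=\tfrac12-2^{-j-2},\qquad r_j=\tfrac12+2^{-j-1},\qquad\mathcal C_j=(-r_j,0]\times B_{r_j},\qquad y_j=|\{U>k_j\}\cap\mathcal C_j|.
\]
Let $\zeta_j$ be a cut-off which equals $1$ on $\mathcal C_{j+1}$ and vanishes outside $\mathcal C_j$, with derivatives of size $O(2^j)$. The function $(U-k_j)_+$ is a non-decreasing Lipschitz function of $\tilde A(U)$. So we may test with $\zeta_j^2(U-k_j)_+$ and use the chain rule, as in \cite{BRB}. For $f_j=\zeta_j(U-k_j)_+$ this gives
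\[
\sup_s\norm{f_j(s)}_2^2+\iint|\grad f_j|^2\lesssim_\Lambda4^jy_j.
\]
By the Gagliardo-Nirenberg inequality, $\iint f_j^{2+4/d}\lesssim_{d,\Lambda}(4^jy_j)^{1+2/d}$. Since $f_j\ge2^{-j-3}$ on $\{U>k_{j+1}\}\cap\mathcal C_{j+1}$, we obtain $y_{j+1}\le C^{j+1}y_j^{1+2/d}$. Thus $y_j\to0$ if $y_0$ is small. Continuity in $L^1$ gives the bound at $s=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aronson} D.~G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73, 1967.
\bibitem{BK} J. Bedrossian and I.~C. Kim. Global existence and finite time blow-up for critical Patlak-Keller-Segel models with inhomogeneous diffusion. \emph{SIAM J. Math. Anal.} 45, 2013. arXiv:1108.5301.
\bibitem{BM} J. Bedrossian and N. Masmoudi. Existence, uniqueness and Lipschitz dependence for Patlak-Keller-Segel and Navier-Stokes in $\Real^2$ with measure-valued initial data. \emph{Arch. Ration. Mech. Anal.} 214, 2014.
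\bibitem{BR} J. Bedrossian and N. Rodr\'iguez. Inhomogeneous Patlak-Keller-Segel models and aggregation equations with nonlinear diffusion in $\Real^d$. \emph{Discrete Contin. Dyn. Syst. Ser. B} 19, 2014. Statements are numbered as in the 2011 arXiv preprint.
\bibitem{BRB} J. Bedrossian, N. Rodr\'iguez and A.~L. Bertozzi. Local and global well-posedness for aggregation equations and Patlak-Keller-Segel models with degenerate diffusion. \emph{Nonlinearity} 24, 2011.
\bibitem{BZ} P. Biler and J. Zienkiewicz. Existence of solutions for the Keller-Segel model of chemotaxis with measures as initial data. \emph{Bull. Pol. Acad. Sci. Math.} 63, 2015.
\bibitem{BCL} A. Blanchet, J.~A. Carrillo and P. Lauren\c{c}ot. Critical mass for a Patlak-Keller-Segel model with degenerate diffusion in higher dimensions. \emph{Calc. Var. Partial Differential Equations} 35, 2009.
\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame. Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions. \emph{Electron. J. Differential Equations}, No. 44, 2006.
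\bibitem{CL} E. Carlen and M. Loss. Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$. \emph{Geom. Funct. Anal.} 2, 1992.
\bibitem{EFS} C. Elbar, A. Fern\'andez-Jim\'enez and F. Santambrogio. A Li-Yau and Aronson-B\'enilan approach for the Keller-Segel system with critical exponent. arXiv:2512.17772.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{KW} J.~L. Kazdan and F.~W. Warner. Curvature functions for compact 2-manifolds. \emph{Ann. of Math.} 99, 1974.
\bibitem{LM} S. Lisini and E. Mainini. Smoothing effect and uniqueness for aggregation diffusion models. arXiv:2608.23734.
\bibitem{MLL} X. Mao, M. Liu and Y. Li. Logarithmic energy-dissipation estimates for radial chemotaxis systems in critical dimensions. arXiv:2611.37285.
\bibitem{Nagai} T. Nagai. Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains. \emph{J. Inequal. Appl.} 6, 2001.
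\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations. \emph{Indiana Univ. Math. J.} 56, 2007.
\bibitem{SS} T. Senba and T. Suzuki. Chemotactic collapse in a parabolic-elliptic system of mathematical biology. \emph{Adv. Differential Equations} 6, 2001.
\bibitem{Simon} L. Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118, 1983.
\bibitem{Sugiyama} Y. Sugiyama. $\varepsilon$-regularity theorem and its application to the blow-up solutions of Keller-Segel systems in higher dimensions. \emph{J. Math. Anal. Appl.} 364, 2010.
\bibitem{Winkler} M. Winkler. Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system. \emph{J. Math. Pures Appl.} 100, 2013.
\end{thebibliography}

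\end{document}
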